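\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\cala{{\mathcal A}}
\def\cald{{\mathcal D}}
\def\calo{{\mathcal O}}
\def\gt{{\mathfrak t}}
\def\gw{{\mathfrak w}}
\def\gz{{\mathfrak z}}
\def\ddb{i\partial\bar\partial}

\title[Extremal Sasaki Metrics by Convexity]{Extremal Sasaki Metrics on Sphere Bundles by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The aim of this note is to give a short proof of a theorem of Boyer and T{\o}nnesen-Friedman: the Sasaki cone of a super admissible fiber join over a local product of K\"ahler manifolds of non-negative constant scalar curvature contains an open set of extremal Sasaki metrics. The difficulty is the positivity of the extremal polynomial, which has been obtained from a root count of Guan and Hwang. We show that it follows in a few lines from the convexity of the function $1/x$. The metric is constructed directly, and the one substantial result we quote is the general openness theorem of Boyer, Galicki and Simanca. The same argument allows some negative curvature in the base, and it replaces the explicit polynomial computations previously used over products of Riemann surfaces.
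\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Yamazaki's fiber join \cite{Yam99} is a K-contact manifold, namely the unit sphere bundle in a sum of complex line bundles. When these are negative holomorphic line bundles over a projective manifold $N$ the fiber join is Sasakian, and Boyer and T{\o}nnesen-Friedman \cite{BTF21} asked when it carries extremal Sasaki metrics. Their main result, Theorem 1.1 of \cite{BTF21}, gives an answer when $N$ is locally a product of constant scalar curvature (CSC) K\"ahler manifolds. We prove it in the following form. The terminology is recalled in Sections \ref{review} and \ref{joins}.

\begin{theorem}\label{main}
Let $M_\gw$ be a super admissible, or just strongly admissible, fiber join with regular quotient $\bbp(E_0\oplus E_\infty)\to N$, the bundles $E_0,E_\infty$ being projectively flat Hermitian holomorphic bundles of ranks $d_0+1,d_\infty+1$. Suppose that the local K\"ahler factors of $N$ have non-negative constant scalar curvature. Then the regular Reeb field $\xi_1$ has an open neighborhood in the Sasaki cone of $M_\gw$ all of whose elements have extremal representatives.
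\end{theorem}

In \cite{BTF21} the join is taken to be super admissible and cone indecomposable. The second hypothesis plays no role, and it was pointed out in \cite{BTF23} that the first can be weakened to strong admissibility.

The proof in \cite{BTF21} combines the openness theorem of \cite{BGS08} with Proposition 11 of \cite{ACGT08}, which supplies an extremal K\"ahler metric on the quotient. The work lies in that proposition, whose key point is that a certain polynomial $F$ is positive on an interval. This is proved by a method of Guan \cite{Gua95} and Hwang \cite{Hwa94}; see also \cite{HS02}. One extracts from $F''$ a polynomial factor with prescribed values at a set of nodes, uses the signs of these values to locate roots outside the interval, and compares the number of roots with the degree. Such a count must keep track of the order of the nodes, of coincidences among them, of scalar flat factors, and of whether $d_0$ and $d_\infty$ vanish. Later work \cite{AMT22,BHLT23,BTF23} carries the theory over to weighted extremal metrics. It reaches further conclusions, notably the existence of a CSC ray, which we do not pursue.

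Our observation is that no count is needed. The equation for $F$ reads
$$\frac{F''}{p}=\sum_a\frac{\sigma_a}{\ell_a}-\lambda,$$
where $p$ is positive, the $\ell_a$ are positive affine functions, $\lambda$ is affine, and the constants $\sigma_a\geq 0$ are scalar curvatures. The right hand side is convex, so $F''$ is negative on a single interval. A function that vanishes at both ends, and is positive near them, cannot then come down to zero in between. This is Lemma \ref{positive}, and it involves no case distinctions.

The framework around this lemma is not new. The metrics are those of Calabi \cite{Cal82} and Koiso and Sakane \cite{KS86}, in the momentum description of \cite{HS02,ACGT08}. The function $F$ is the extremal polynomial of \cite{ACGT08}, and finding $\lambda$ by orthogonal projection is an idea of Futaki and Mabuchi \cite{FM95}. We nevertheless prove all that we need of it. Writing the metric as the curvature of a norm on the tautological bundle keeps the complex structure and the K\"ahler class fixed, so that neither a blow-up nor a comparison of complex structures is required.

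Since only the convexity of the whole sum matters, some of the $\sigma_a$ may be negative.

\begin{theorem}\label{negative}
Let $M_\gw$ be a strongly admissible fiber join over a local product of K\"ahler manifolds $(N_a,\Omega_a)$ of constant scalar curvature $2\sigma_a$, with $\Omega_a$ and $\epsilon_a=\pm1$ as in Equation \eqref{slopes}. Put $\sigma_a^-=\max(-\sigma_a,0)$. The conclusion of Theorem \ref{main} holds whenever
$$\sum_{\epsilon_a=1}\sigma_a^-\leq d_0(d_0+1)\qquad\text{and}\qquad \sum_{\epsilon_a=-1}\sigma_a^-\leq d_\infty(d_\infty+1).$$
\end{theorem}

When $N$ is a Riemann surface these are the inequalities that \cite{BTF21} takes from Theorem 6 of \cite{ACGT08}.

Theorem \ref{main} is proved in Section \ref{extremal}. In Section \ref{applications}, which is not needed for that proof, we obtain Theorem \ref{negative} and recover Theorem 1.2 of \cite{BTF21} on products of Riemann surfaces.

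\section{Background on Sasaki Geometry}\label{review}

Let $(\xi,\eta,\Phi,g)$ be a Sasakian structure on a compact connected manifold, with underlying CR structure $(\cald,J)$. If $\gt$ is the Lie algebra of a maximal torus of automorphisms, the {\it Sasaki cone} is
$$\gt^+(\cald,J)=\{\xi'\in\gt~|~\eta(\xi')>0\}.$$
Each of its elements is the Reeb field of a Sasakian structure with the same CR structure. A Sasakian structure is {\it extremal} when its transverse K\"ahler metric is, that is, when the $(1,0)$ gradient of the transverse scalar curvature is transversely holomorphic. An element of $\gt^+(\cald,J)$ {\it has an extremal representative} if some Sasakian structure with the same Reeb field and transverse holomorphic structure is extremal. This is the sense in which \cite{BTF21} speaks of extremal metrics in the Sasaki cone. We quote the following general deformation result.

\begin{theorem}[{\cite[Section 7]{BGS08}}]\label{open}
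For any CR structure of Sasaki type on a closed manifold, the elements of the Sasaki cone that have an extremal representative form an open subset.
\end{theorem}

Our task is to show that this subset contains $\xi_1$. If $\xi$ is regular with quotient $X$, then $d\eta$ descends to a K\"ahler form on $X$. Any K\"ahler form in its class can be written $d\eta+\ddb\varphi$, and so is the transverse K\"ahler form of the representative with contact form $\eta+\frac i2(\bar\partial-\partial)\varphi$. Hence $\xi$ has an extremal representative as soon as the class $[d\eta]$ on $X$ contains an extremal K\"ahler metric.

For a K\"ahler form $\omega$ with Ricci form $\rho$ we write $\sigma(\omega)=\operatorname{tr}_\omega\rho$, where $\operatorname{tr}_\omega\omega$ is the complex dimension. This is half of the Riemannian scalar curvature.

\section{Fiber Joins and Admissibility}\label{joins}

\subsection{The Regular Quotient}
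Let $L_1,\dots,L_{d+1}$ be Hermitian holomorphic line bundles of positive curvature over a connected projective manifold $N$. The {\it fiber join} $M_\gw$ is the unit sphere bundle of $E=\oplus_jL_j^*$. Equivalently, it is the unit circle bundle of the tautological bundle $\calo(-1)$ over the manifold $X=\bbp(E)$ of lines in $E$. The Chern connection of $\calo(-1)$ gives it a regular Sasakian structure, whose Reeb field $\xi_1$ generates scalar multiplication. The transverse K\"ahler class is therefore $2\pi c_1(\calo(1))$. We omit pullbacks from the notation.

\subsection{The Admissible Conditions}
Following \cite{ACGT08,BTF21}, the fiber join is {\it admissible} if:
\begin{enumerate}
\item $N$ is covered by a finite product $\prod_{a\in\cala}N_a$ of K\"ahler manifolds of complex dimensions $d_a\geq1$, whose K\"ahler forms $\Omega_a$ descend to $N$;
\item the summands of $E$ are grouped as $E=E_0\oplus E_\infty$, where $E_0,E_\infty$ have ranks $d_0+1,d_\infty+1$ and are projectively flat. That is, they carry Hermitian metrics whose Chern curvatures, multiplied by $i$, are $-\gamma_0\otimes\mathrm{Id}$ and $-\gamma_\infty\otimes\mathrm{Id}$ for closed real $(1,1)$-forms $\gamma_0,\gamma_\infty$ on $N$;
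\item there are signs $\epsilon_a=\pm1$ with
\begin{equation}\label{slopes}
[\gamma_0-\gamma_\infty]=2\pi\Bigl(\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}\Bigr)=\sum_{a\in\cala}\epsilon_a[\Omega_a].
\end{equation}
\end{enumerate}
Our $\Omega_a$ is $2\pi$ times that of \cite{BTF21}. We assume throughout that each $\sigma_a=\sigma(\Omega_a)$ is constant.

If $\gamma_0=\ddb f$ locally, then $e^{-f}$ times the metric of $E_0$ is flat. So in a suitable local holomorphic frame a vector $v_0\in E_0$ with components $z\in\bbc^{d_0+1}$ satisfies
\begin{equation}\label{frame}
|v_0|^2=e^f\|z\|^2 .
\end{equation}
The curvature form of $\calo(1)$ on $\bbp(E_0)$ is thus $\gamma_0+\Omega_0$, where $\Omega_0=\ddb\log\|z\|^2$ is the fiberwise Fubini--Study form. We define $\Omega_\infty$ on $\bbp(E_\infty)$ in the same way.

A K\"ahler class on $X$ is {\it admissible} \cite{ACGT08} if, up to a positive factor, it contains a K\"ahler form given away from $\bbp(E_0)\cup\bbp(E_\infty)$ by
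\begin{equation}\label{admform}
\sum_{a\in\cala}\frac{1+r_a\gz}{|r_a|}\,\Omega_a+(1+\gz)\Omega_0+(1-\gz)\Omega_\infty+d\gz\wedge\theta,\qquad 0<\epsilon_ar_a<1.
\end{equation}
Here $\theta$ is a connection form and $\gz$ a moment map for the circle acting on $E_0$ by scalars, with $\gz=1$ on $\bbp(E_0)$ and $\gz=-1$ on $\bbp(E_\infty)$. We use only the restrictions of \eqref{admform} to these two submanifolds, obtained by setting $\gz=\pm1$.

\begin{definition}[\cite{BTF21,BTF23}]
An admissible fiber join is {\bf strongly admissible} if the class $2\pi c_1(\calo(1))$ is admissible, and {\bf super admissible} if all K\"ahler classes on $X$ are.
\end{definition}

The second condition implies the first, which enters only through the next lemma.

\begin{lemma}\label{normal}
If $M_\gw$ is strongly admissible, then after multiplying the metrics of $E_0$ and $E_\infty$ by positive functions on $N$ we have
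\begin{equation}\label{ab}
\gamma_0=\sum_{a\in\cala}\alpha_a\Omega_a,\qquad \gamma_\infty=\sum_{a\in\cala}\beta_a\Omega_a,\qquad\text{with constants }\alpha_a,\beta_a>0.
\end{equation}
\end{lemma}

\begin{proof}
Restricting $2\pi c_1(\calo(1))$ to $\bbp(E_0)$ and using \eqref{admform} gives $[\gamma_0+\Omega_0]=[\sum_{a\in\cala}\alpha_a\Omega_a+c\,\Omega_0]$ with $\alpha_a>0$. Either $d_0=0$ and $\Omega_0=0$, or restriction to a fiber shows that $c=1$. The map $H^2(N,\bbr)\to H^2(\bbp(E_0),\bbr)$ is injective, so the $\partial\bar\partial$-lemma gives $\sum_{a\in\cala}\alpha_a\Omega_a=\gamma_0+\ddb\psi$ on $N$. Multiply the metric of $E_0$ by $e^\psi$, and treat $E_\infty$ likewise.
\end{proof}

\section{Extremal Sasaki Metrics on Fiber Joins}\label{extremal}

The three lemmas of this section use only conditions (1) and (2) above and Equation \eqref{ab}. It is convenient to regard $(\bbc\bbp^{d_0},\Omega_0)$ and $(\bbc\bbp^{d_\infty},\Omega_\infty)$ as two more factors, possibly points, with
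\begin{align*}
(\alpha_0,\beta_0,\sigma_0)&=(1,\,0,\,d_0(d_0+1)),\\
(\alpha_\infty,\beta_\infty,\sigma_\infty)&=(0,\,1,\,d_\infty(d_\infty+1)).
\end{align*}
From now on unmarked sums and products run over $a\in\cala\cup\{0,\infty\}$. Set
\begin{equation}\label{data}
\ell_a(x)=\alpha_ax+\beta_a(1-x),\qquad p=\prod\ell_a^{d_a},\qquad S=\sum\frac{\sigma_a}{\ell_a}.
\end{equation}
Thus $\ell_0=x$ and $\ell_\infty=1-x$, while the other $\ell_a$ are positive on $[0,1]$.

\subsection{The Metrics}
We begin with Calabi's ansatz. Formula \eqref{scal} is well known; compare \cite{HS02,ACGT08}.

\begin{lemma}\label{ansatz}
Let $\Theta$ be smooth on $[0,1]$ and positive on $(0,1)$, with
\begin{equation}\label{bc}
\Theta(0)=\Theta(1)=0,\qquad \Theta'(0)=1,\qquad\Theta'(1)=-1,
\end{equation}
and put $F=p\,\Theta$. Then there are a K\"ahler form $\omega\in2\pi c_1(\calo(1))$ and a smooth function $x:X\to[0,1]$ with holomorphic $(1,0)$ gradient such that, on the dense set where $0<x<1$,
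\begin{equation}\label{scal}
\sigma(\omega)=S(x)-\frac{F''(x)}{p(x)}.
\end{equation}
\end{lemma}

\begin{proof}
A primitive $t(x)$ of $1/\Theta$ is a diffeomorphism from $(0,1)$ to $\bbr$. Let $x(t)$ be its inverse and $u(t)$ a primitive of $x(t)$, so that $du/dt=x$ and $dx/dt=\Theta(x)$. For $v=(v_0,v_\infty)\in E$ with both components nonzero, put
$$t=\log\frac{|v_0|^2}{|v_\infty|^2},\qquad \phi=\log|v_\infty|^2+u(t).$$
Then $t$ and $x=x(t)$ are functions on $X^\circ=X\setminus(\bbp(E_0)\cup\bbp(E_\infty))$, and $e^\phi$ is the squared norm of a Hermitian metric on $\calo(-1)$ over $X^\circ$. Let $\omega=\ddb\phi$ be the curvature form of its dual.

{\it Computation on $X^\circ$.} Choose local potentials $f_a$ for $\Omega_a$ on $N_a$, $a\in\cala$, and frames of $E_0,E_\infty$ as in \eqref{frame} for the resulting potentials of the forms \eqref{ab}. After reordering the frames, the points near a given point of $X^\circ$ are represented by $v_0=w(1,\zeta_0)$, $v_\infty=(1,\zeta_\infty)$ with $w\in\bbc^*$. Setting $f_a=\log(1+\|\zeta_a\|^2)$ for $a=0,\infty$, we have
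$$\log|v_\infty|^2=\sum\beta_af_a,\qquad t=\log|w|^2+\sum(\alpha_a-\beta_a)f_a .$$
Hence $\ddb t=\sum\ell_a'\Omega_a$ and
\begin{equation}\label{omega}
\omega=\sum\ell_a(x)\Omega_a+\Theta(x)\,i\partial t\wedge\bar\partial t .
\end{equation}
This form is positive. Its volume form is a constant multiple of $F(x)|w|^{-2}\,i\,dw\wedge d\bar w\wedge\prod\Omega_a^{d_a}$, so its Ricci form is $\sum\rho_a-\ddb\log F(x)$, where $\rho_a$ is the Ricci form of $\Omega_a$. By \eqref{omega} the trace of $\sum\rho_a$ is $S$. Since $d(\log F)/dt=F'/p$,
$$\ddb\log F=\frac{F'}{p}\sum\ell_a'\Omega_a+\Bigl(\frac{F'}{p}\Bigr)'\Theta\,i\partial t\wedge\bar\partial t,$$
and the trace of this is $(F'/p)(p'/p)+(F'/p)'=F''/p$. This proves \eqref{scal}. Contracting \eqref{omega} with $w\partial_w$ gives $i\Theta\bar\partial t=i\bar\partial x$, so the $(1,0)$ gradient of $x$ is the holomorphic field $w\partial_w$.

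{\it Extension to $X$.} Near $\bbp(E_\infty)$ keep $v_\infty=(1,\zeta_\infty)$ and use the components $z$ of $v_0$ as normal coordinates. The function $\tau=e^t$ is $\|z\|^2$ times a smooth positive function. By \eqref{bc}, $1/\Theta-1/x$ is smooth on $[0,1)$, so $\tau=xe^{h(x)}$ with $h$ smooth on $[0,1)$. Inverting gives $x=\tau b(\tau)$ with $b$ smooth and positive on $[0,\infty)$, and then $du/d\tau=b(\tau)$. Thus $x$, $u$ and $\phi$ extend smoothly across $z=0$, and there
$$\omega=\gamma_\infty+\Omega_\infty+b(0)\,\ddb\tau .$$
The form $\gamma_\infty+\Omega_\infty$ is positive along $\bbp(E_\infty)$ by \eqref{ab}, and the last term is a positive multiple of $\ddb\|z\|^2$. So $\omega$ is positive at these points. The same argument applies at $\bbp(E_0)$, because exchanging $E_0$ with $E_\infty$ and replacing $(t,x,u)$ by $(-t,1-x,u-t)$ leaves $\phi$ unchanged and preserves \eqref{bc}.

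Thus $\omega$ is a K\"ahler form on $X$ and the curvature of a smooth metric on $\calo(1)$. The $(1,0)$ gradient of $x$ is holomorphic everywhere by continuity.
\end{proof}

\subsection{The Extremal Polynomial}
We want the right hand side of \eqref{scal} to be affine in $x$. Apart from positivity, this can always be arranged.

\begin{lemma}\label{polynomial}
There are an affine function $\lambda$ and a polynomial $F$ such that
\begin{equation}\label{ode}
F''=p\,(S-\lambda),
\end{equation}
and such that $\Theta=F/p$ is smooth on $[0,1]$ and satisfies \eqref{bc}.
\end{lemma}

\begin{proof}
Put $F_*=x(1-x)p$ and $R=S-F_*''/p$, so that $Rp$ is a polynomial. As $p$ vanishes to order exactly $d_0$ at $0$, both $S$ and $F_*''/p$ equal $d_0(d_0+1)/x+O(1)$ there. The same cancellation occurs at $1$, so the rational function $R$ is smooth on $[0,1]$. Let $\lambda$ be its orthogonal projection to the affine functions in $L^2([0,1],p\,dx)$, and define
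$$G(x)=\int_0^x(x-y)\,(R-\lambda)(y)\,p(y)\,dy=\int_x^1(y-x)\,(R-\lambda)(y)\,p(y)\,dy.$$
The two integrals agree by orthogonality. They show that the polynomial $G$ vanishes to order at least $d_0+2$ at $0$ and at least $d_\infty+2$ at $1$. So $G/p$ is smooth on $[0,1]$ and vanishes to second order at both ends. Since $G''=(R-\lambda)p$, the polynomial $F=F_*+G$ solves \eqref{ode}, and $\Theta=x(1-x)+G/p$ satisfies \eqref{bc}.
\end{proof}

\subsection{Convexity and the Proof of Theorem \ref{main}}

\begin{lemma}\label{positive}
If $S$ is convex on $(0,1)$, the polynomial $F$ of Lemma \ref{polynomial} is positive on $(0,1)$.
\end{lemma}

\begin{proof}
By \eqref{bc}, $F$ vanishes at $0$ and $1$ and is positive at nearby points of $(0,1)$. If the claim fails, $F$ attains its minimum over $[0,1]$ at an interior point $c$, with $F(c)\leq0$ and $F''(c)\geq0$. On each of $[0,c]$ and $[c,1]$ the function $F$ is non-positive at the endpoints and positive somewhere inside, so it is not convex. Hence $F''$ is negative at some point of $(0,c)$ and at some point of $(c,1)$. But $F''/p=S-\lambda$ is convex, so $F''(c)<0$, a contradiction.
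\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{normal} gives \eqref{ab}. Each $1/\ell_a$ is convex on $(0,1)$ and each $\sigma_a$ is non-negative, so $S$ is convex. By Lemmas \ref{polynomial} and \ref{positive} we may apply Lemma \ref{ansatz} to $\Theta=F/p$. This gives a K\"ahler form $\omega\in2\pi c_1(\calo(1))$ with $\sigma(\omega)=\lambda(x)$. It is extremal, because $\lambda$ is affine and $x$ has holomorphic $(1,0)$ gradient. So $\xi_1$ has an extremal representative, and by Theorem \ref{open} so does every nearby element of the Sasaki cone.
\end{proof}

\begin{remark}\label{criterion}
The sign of the $\sigma_a$ was used only to obtain $F>0$. Under \eqref{ab}, the conclusion of Theorem \ref{main} therefore holds whenever $F>0$ on $(0,1)$, and in particular whenever $S$ is convex. The extremal representative of $\xi_1$ is CSC if $\lambda$ is constant.
\end{remark}

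\section{Applications}\label{applications}

\subsection{Negative Factors and the Proof of Theorem \ref{negative}}
The forms $\Omega_a$, $a\in\cala$, are parallel and linearly independent, so their classes are linearly independent. Equations \eqref{slopes} and \eqref{ab} then give $\alpha_a-\beta_a=\epsilon_a$. Thus $\ell_a=\beta_a+x>x$ if $\epsilon_a=1$, and $\ell_a=\alpha_a+1-x>1-x$ if $\epsilon_a=-1$. It follows that on $(0,1)$
$$\frac{S''}{2}=\sum\frac{\sigma_a}{\ell_a^3}\geq\frac{\sigma_0-\sum_{\epsilon_a=1}\sigma_a^-}{x^3}+\frac{\sigma_\infty-\sum_{\epsilon_a=-1}\sigma_a^-}{(1-x)^3}\geq0,$$
and Remark \ref{criterion} applies. \hfill$\Box$

\subsection{$N$ is a Product of Two Riemann Surfaces}
Let $N=\Sigma_{g_1}\times\Sigma_{g_2}$, and let $\Omega_a$ now be a constant curvature form of area $2\pi$ on $\Sigma_{g_a}$, so that $\sigma_a=2-2g_a$. Take $E_0=L_0\otimes\bbc^{d_0+1}$ and $E_\infty=L_\infty\otimes\bbc^{d_\infty+1}$, where
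$$-2\pi c_1(L_0)=[\alpha_1\Omega_1+\alpha_2\Omega_2],\qquad -2\pi c_1(L_\infty)=[\beta_1\Omega_1+\beta_2\Omega_2]$$
with positive integers $\alpha_a,\beta_a$. This is the fiber join denoted in \cite{BTF21} by $M_K$, with $K=\left(\begin{smallmatrix}\alpha_1&\alpha_2\\ \beta_1&\beta_2\end{smallmatrix}\right)$. By the $\partial\bar\partial$-lemma, suitable metrics on $L_0$ and $L_\infty$ satisfy \eqref{ab}.

\begin{proposition}[{\cite[Theorem 1.2]{BTF21}}]
The conclusion of Theorem \ref{main} holds for $M_K$ in each of the following cases:
\begin{enumerate}
\item $g_1=0$ and $g_2\leq1$;
\item $g_1=0$, $g_2=g>1$, $d_0=d_\infty=1$ and $K=\left(\begin{smallmatrix}2&g\\1&1\end{smallmatrix}\right)$;
\item $g_1=g_2=g$, $d_0=d_\infty=0$, and one of the following holds:
\begin{enumerate}
\item $g=0$ and $K=\left(\begin{smallmatrix}k&l\\ l&k\end{smallmatrix}\right)$;
\item $g=1$ and $\frac{\alpha_1-\beta_1}{\alpha_1+\beta_1}=\frac{\beta_2-\alpha_2}{\alpha_2+\beta_2}$;
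\item $g>1$ and $K=\left(\begin{smallmatrix}k+1&k\\ k&k+1\end{smallmatrix}\right)$ with $k>\bigl\lfloor\frac{2g-3+\sqrt{4g^2-8g+5}}{2}\bigr\rfloor$.
\end{enumerate}
\end{enumerate}
In case (3), $\xi_1$ has a CSC representative.
\end{proposition}

\begin{proof}
We use Remark \ref{criterion}. In cases (1), (3a) and (3b) all $\sigma_a$ are non-negative, so $S$ is convex. In case (2), with $\delta=1/(g-1)$,
$$S=\Bigl(\frac2x-\frac{2}{x+\delta}\Bigr)+\frac2{1-x}+\frac2{1+x}$$
is a sum of three convex functions.

In case (3) both $p$ and $S$ are invariant under $x\mapsto1-x$. Hence so are $R$ and its projection $\lambda$, which is therefore constant. It remains to check that $F>0$ in case (3c). There $p=(k+x)(k+1-x)$ and $Sp=(2-2g)(2k+1)$, so
$$\lambda\int_0^1p\,dx=\int_0^1Sp\,dx+p(0)+p(1)=2\bigl(k^2+(3-2g)k+1-g\bigr).$$
The hypothesis says that the integer $k$ exceeds the larger root of this quadratic. Thus $S<0<\lambda$, so $F$ is strictly concave by \eqref{ode}, and hence positive on $(0,1)$.
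\end{proof}

\begin{thebibliography}{ACGTF08}

\bibitem[ACGTF08]{ACGT08}
V.~Apostolov, D.~M.~J. Calderbank, P.~Gauduchon, and C.~W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry. III. Extremal metrics and stability}, Invent. Math. \textbf{173} (2008), no.~3, 547--601.

\bibitem[AMTF22]{AMT22}
V.~Apostolov, G.~Maschler, and C.~W. T{\o}nnesen-Friedman, \emph{Weighted extremal K\"ahler metrics and the Einstein--Maxwell geometry of projective bundles}, Comm. Anal. Geom. \textbf{30} (2022); arXiv:1808.02813.

\bibitem[BGS08]{BGS08}
C.~P. Boyer, K.~Galicki, and S.~R. Simanca, \emph{Canonical Sasakian metrics}, Commun. Math. Phys. \textbf{279} (2008), no.~3, 705--733.

\bibitem[BHLTF23]{BHLT23}
C.~P. Boyer, H.~Huang, E.~Legendre, and C.~W. T{\o}nnesen-Friedman, \emph{Existence and non-existence of constant scalar curvature and extremal Sasaki metrics}, Math. Z. \textbf{304} (2023); arXiv:2210.12203.

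\bibitem[BTF21]{BTF21}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles}, Differential Geom. Appl. \textbf{77} (2021); arXiv:2007.10236.

\bibitem[BTF23]{BTF23}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles II: Constant scalar curvature}, arXiv:2309.05544 (2023).

\bibitem[Cal82]{Cal82}
E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud., vol.~102, Princeton Univ. Press, 1982, pp.~259--290.

\bibitem[FM95]{FM95}
A.~Futaki and T.~Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. \textbf{301} (1995), 199--210.

\bibitem[Gua95]{Gua95}
D.~Guan, \emph{Existence of extremal metrics on compact almost homogeneous K\"ahler manifolds with two ends}, Trans. Amer. Math. Soc. \textbf{347} (1995), no.~6, 2255--2262.

\bibitem[HS02]{HS02}
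A.~D. Hwang and M.~A. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354} (2002), no.~6, 2285--2325.

\bibitem[Hwa94]{Hwa94}
A.~D. Hwang, \emph{On existence of K\"ahler metrics with constant scalar curvature}, Osaka J. Math. \textbf{31} (1994), no.~3, 561--595.

\bibitem[KS86]{KS86}
N.~Koiso and Y.~Sakane, \emph{Non-homogeneous K\"ahler--Einstein metrics on compact complex manifolds}, Curvature and Topology of Riemannian Manifolds (Katata, 1985), Lecture Notes in Math., vol.~1201, Springer, 1986, pp.~165--179.

\bibitem[Yam99]{Yam99}
T.~Yamazaki, \emph{A construction of $K$-contact manifolds by a fiber join}, Tohoku Math. J. (2) \textbf{51} (1999), no.~4, 433--446.

\end{thebibliography}
\end{document}
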